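\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathsf{g}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\yg}{|y|^\gamma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\PP}{\overline{\mathcal{P}}}
\newcommand{\bP}{\bar{P}}
\newcommand{\FF}{\overline{\mathcal{F}}_\beta}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\config}{\mathrm{Config}}
\newcommand{\Emp}{\overline{\mathrm{Emp}}_N}
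\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\Elec}{\mathrm{Elec}}
\newcommand{\om}{\overline{m}}
\newcommand{\carr}{\square}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1.} \textbf{#2.}}

\begin{document}
\title[Log and Riesz gases without screening]{Large Deviations for Empirical Fields of Log and Riesz Gases: a Proof without Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Lebl\'e and Serfaty for the tagged empirical field of logarithmic, Coulomb and Riesz gases. It covers all the cases of their theorem, with the same rate function and weaker assumptions on the equilibrium measure.

We show that the renormalized energy of a stationary point process is an integral of number variances over all scales. The energy part of the upper bound then reduces to Fatou's lemma. For the lower bound we place independent samples of stationary processes in finitely many macroscopic balls, so that their mutual interaction has mean zero. The samples are neither screened nor regularized.
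\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General setting}
A log or Riesz gas consists of $N$ particles $x_1,\dots,x_N\in\R^d$ with energy
\[
\mathcal H_N(x_1,\dots,x_N):=\sum_{i\neq j}\g(x_i-x_j)+N\sum_{i=1}^N V(x_i).
\]
Here $V$ is a confining potential and $\g$ is one of the kernels
\begin{align*}
&\text{(logarithmic cases)} && \g(x)=-\log|x|, && d\in\{1,2\},\\
&\text{(Riesz cases)} && \g(x)=|x|^{-s}, && d\ge1,\quad d-2\le s<d,\quad s>0.
\end{align*}
In the logarithmic cases we put $s=0$. Given $\beta>0$, the particles are distributed according to
\begin{equation}\label{gibbs}
d\mathbb P_{N,\beta}:=\frac1{Z_{N,\beta}}\exp\Big(-\frac\beta2N^{-s/d}\,\mathcal H_N\Big)\,dx_1\cdots dx_N .
\end{equation}

\subsection{Macroscopic and microscopic behavior}
The macroscopic density of the gas is the \emph{equilibrium measure} $\mu$, the probability measure that minimizes
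\[
\mathcal I_V(\mu):=\iint\g(x-z)\,d\mu(x)\,d\mu(z)+\int V\,d\mu .
\]
Let $\Sigma$ be its support. To see individual particles, one dilates space by $L:=N^{1/d}$ and looks at the configuration $X=\sum_i\delta_{Lx_i}$. Write $\config$ for the space of locally finite point configurations, with the vague topology, and $\theta_z$ for the translation by $-z$. The \emph{tagged empirical field}
\[
\Emp(X):=\frac1{|\Sigma|}\int_\Sigma\delta_{(x,\,\theta_{Lx}X)}\,dx
\]
records a uniform point $x$ of $\Sigma$ together with the configuration seen from there. It belongs to the space $\PP$ of probability measures on $\Sigma\times\config$, which carries the weak topology.

\subsection{Main result: large deviation principle and thermodynamic limit}
Call $\bP\in\PP$ \emph{stationary} if $\bP(dx,d\Cc)=|\Sigma|^{-1}dx\,P^x(d\Cc)$ with $P^x$ translation-invariant for a.e.\ $x$. For such $\bP$ set
\begin{equation}\label{rate}
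\FF(\bP):=\int_\Sigma\Big(\frac\beta2\,\widetilde{\mathbb W}(P^x,\mu(x))+\ent(P^x)\Big)\,dx ,
\end{equation}
and set $\FF=+\infty$ elsewhere. The renormalized energy $\widetilde{\mathbb W}$, the specific relative entropy $\ent$ and the assumptions are described in Section~\ref{sec:def}. Our purpose is to give a new proof of the main theorem of Lebl\'e and Serfaty \cite[Theorem~1]{LS17}.

\begin{theo}[Large deviation principle]\label{main}
Assume {\rm(A1)--(A3)}, and let $\beta>0$. Under $\mathbb P_{N,\beta}$, the tagged empirical field obeys a large deviation principle in $\PP$, at speed $N$, with the good rate function $\FF-\inf\FF$.
\end{theo}

As in \cite{LS17}, the same argument gives the free energy up to $o(N)$.

\begin{coro}[Thermodynamic limit]\label{thermo}
With the assumptions of Theorem~\ref{main},
\[
\log Z_{N,\beta}=-\frac\beta2N^{2-s/d}\,\mathcal I_V(\mu)+\ind_{s=0}\,\frac{\beta}{2d}N\log N+N\big(|\Sigma|-1-\min\FF\big)+o(N).
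\]
\end{coro}

\subsection{Related works}
The hard part of Theorem~\ref{main} is the lower bound. In \cite{LS17} it rests on the screening method of \cite{SS15,RS16,PS17}. The support is tiled by microscopic boxes, and in each box the points and the electric field are modified until the field has no normal component on the boundary. Close pairs are then separated, the volume lost in both operations is estimated, and a layer near $\partial\Sigma$ is built separately. The later versions of the theorem that we know \cite{Leb17,AS21,Ser24} also use screening, as do the Riesz local laws of \cite{PeS25}. These works reach much smaller scales, which we do not attempt.

The closest precedent for our treatment of the energy is Lebl\'e's intrinsic energy \cite{Leb16}, inspired by \cite{BS13} and recently used in \cite{CL26}. It is defined from the mean energy of a process restricted to a large cube. Up to a discrepancy term in the logarithmic cases, \cite{Leb16} shows that it dominates $\widetilde{\mathbb W}$, and uses screening to recover $\widetilde{\mathbb W}$ as its lower semi-continuous envelope in the non-Coulomb cases. With balls and a neutralizing correction we obtain an equality in all cases (Propositions~\ref{ident} and~\ref{ball}). In the plane, the link between stationary electric fields and the spectral measure is known from \cite{SWY23,HL24}, and Section~\ref{sec:elec} is in the same spirit.

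Several other ideas are borrowed. Writing $\g$ as a superposition of convolution squares is due to Fefferman and de la Llave \cite{FL86}, see also \cite{HS02}. Packing jellium with balls goes back to Lieb and Narnhofer \cite{LN75}. That independent pieces with zero mean charge do not interact on average is basic to the theory of the uniform electron gas \cite{LLS18,CP17}. Trial states completed by a small amount of fluid appear in \cite{LLS19} and, together with a ball packing, in \cite{Csi26}. Drawing one point in each cell of an equal-mass partition is a standard way to bound discrete energies \cite{RSZ94}. The block argument of Section~\ref{sec:ref} is the classical one for process-level large deviations, see \cite{GZ93,RAS15}. The splitting formula \eqref{split} comes from \cite{SS15,PS17}.

\subsection{Outline of the proof, plan of the paper}
We write the energy, in finite and in infinite volume, as an integral over $t>0$ of the mean square of the charge smoothed at scale $t$. For each $t$ this is a nonnegative local observable, so the energy is lower semi-continuous. This is all that the upper bound requires of it.

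For the lower bound, we cover most of $\Sigma$ by finitely many small disjoint balls. In each dilated ball we draw an independent sample of a process close to $P^x$, where $x$ is the center. A small fraction of the $N$ particles is kept in reserve. It fills the gaps, makes up for the variation of $\mu$, and absorbs the excess charge of each ball. The charge distributions attached to the balls are then independent, neutral and centered, so their mean energies add up exactly. By Jensen's inequality only the mean energy matters. In particular the singularity of $\g$ needs no special treatment. The one substantial estimate is that cutting a process off at the boundary of a large ball costs no energy per unit volume.

\begin{itemize}
\item Section~\ref{sec:def} gives the assumptions and definitions, and lists the classical results we quote.
\item Section~\ref{sec:prelim} decomposes the energy over scales.
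\item Section~\ref{sec:main} deduces Theorem~\ref{main} from two intermediate results.
\item Section~\ref{sec:ball} treats a single ball, and Section~\ref{sec:constr} proves the lower bound.
\item Section~\ref{sec:ref} proves the upper bound in the absence of interaction.
\item Section~\ref{sec:elec} identifies our expression for the energy with $\widetilde{\mathbb W}$. No other proof involves electric fields.
\end{itemize}

\section{Assumptions and main definitions}\label{sec:def}

We write $\carr_R=(-R/2,R/2)^d$, and $B_R$ for the ball of radius $R$ centered at $0$. A finite configuration $Y$ has $|Y|$ points. Absolutely continuous measures are identified with their densities, and $\hat f(q)=\int e^{-2i\pi q\cdot x}f(x)\,dx$.

\subsection{The assumptions}
\begin{description}
\item[(A1)] $V$ is lower semi-continuous, bounded below, and finite on a set of positive $\g$-capacity. Moreover $V_*(x)\to+\infty$ as $|x|\to\infty$, where $V_*:=V/2-\ind_{s=0}\log|x|$.
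\item[(A2)] $\int\exp(-\beta N^{1-s/d}V_*)<\infty$ for large $N$.
\item[(A3)] $\mu$ has a density, bounded by a constant $\om$ and zero outside $\Sigma$, which is positive and continuous at almost every point of $\Sigma$.
\end{description}
Conditions (A1) and (A2) are (H1), (H2) and (H5) of \cite{LS17}. Condition (A3) follows from their (H3) and (H4). Indeed these make the density H\"older continuous on $\Sigma$, and make $\partial\{\mu>0\}$ a finite union of $C^1$ submanifolds of dimension less than $d$, hence a null set.

\subsection{The effective confinement}
By Frostman's theorem (\cite{Fro35}, see \cite[Chapter~2]{Ser24}), under (A1) the minimizer $\mu$ exists, is unique and has compact support, and
\begin{equation}\label{zeta}
\zeta:=\g*\mu+\frac V2-\mathcal I_V(\mu)+\frac12\int V d\mu\quad\text{satisfies}\quad\zeta\ge0\text{ a.e.},\qquad\zeta=0\text{ a.e.\ on }\Sigma .
\end{equation}
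Let $\mu':=\mu(\cdot/L)$, $\Sigma':=L\Sigma$ and $w_N:=\exp(-\beta N^{1-s/d}\zeta(\cdot/L))$. We have $\zeta\ge V_*-C$ outside $B_1$. So $\int\exp(-\beta N^{1-s/d}\zeta)$ is finite for large $N$ by (A2), and it is nonincreasing in $N$. Thus for large $N$, and up to null sets,
\begin{equation}\label{w}
w_N\le1,\qquad w_N=1\text{ on }\Sigma',\qquad\int w_N\le CN .
\end{equation}

\subsection{Point processes and entropy}
A point process is a probability measure $P$ on $\config$. If it is stationary, its intensity is $\Esp_P\,\Cc(\carr_1)$. We metrize $\config$ by $\sum_i2^{-i}\min(1,|\int\varphi_i\,d(\Cc-\Cc')|)$, for a suitable sequence $\varphi_i\in C_c(\R^d)$. Configurations that agree on a large ball are then uniformly close.

Let $\lambda$ be the measure $\sum_{n\ge0}\frac1{n!}dx_1\cdots dx_n$ on finite configurations, and let $\Pi$ be the Poisson process of intensity $1$. A subscript $A$ denotes restriction to a bounded set $A$, so that $\Pi_A=e^{-|A|}\lambda$ on configurations in $A$. The relative entropy $\Ent(P_A|\Pi_A)$ is nonnegative. It is superadditive over disjoint sets, because $\Pi$ is a product over such sets. For stationary $P$ one may therefore define
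\[
\ent(P):=\lim_{R\to\infty}R^{-d}\,\Ent(P_{\carr_R}|\Pi_{\carr_R})\in[0,+\infty].
\]

\subsection{The renormalized energy}\label{sec:defW}
We recall the definition used in \cite{LS17}, which relies on the extension of \cite{CS07}. If $s=d-2$, let $\kk=\gamma=0$. Otherwise let $\kk=1$ and $\gamma=s+1-d\in(-1,1)$. Points of $\R^{d+\kk}$ are written $\bx=(x,y)$, and $\R^d$ is identified with $\{y=0\}$. The radial extension of $\g$ solves $-\mathrm{div}(\yg\nabla\g)=\cc\,\delta_0$ for a constant $\cc>0$. For $0<\eta<1$ put $\g_\eta:=\min(\g,\g(\eta))$ and $\f_\eta:=\g-\g_\eta$.

Fix $1<\mathsf p<\min(2,\frac2{1+\gamma},\frac{d+\kk}{s+1})$. For $\Cc\in\config$ and $m\geq0$, let $\Elec(\Cc,m)$ be the set of vector fields $E\in L^{\mathsf p}_{\rm loc}(\R^{d+\kk})$ such that
\[
-\mathrm{div}(\yg E)=\cc\,(\Cc-m\,dx),
\]
where $dx$ is the Lebesgue measure of $\R^d$. With $E_\eta:=E-\nabla\f_\eta*\Cc$, define
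\begin{gather*}
A_\eta(E):=\limsup_{R\to\infty}\frac1{R^d}\int_{\carr_R\times\R^\kk}\yg|E_\eta|^2,\\
\mathbb W(\Cc,m):=\inf_{E\in\Elec(\Cc,m)}\ \lim_{\eta\to0}\Big(\frac{A_\eta(E)}{\cc}-m\,\g(\eta)\Big),\qquad
\widetilde{\mathbb W}(P,m):=\Esp_P\,\mathbb W(\cdot,m).
\end{gather*}
The existence of the limit in $\eta$ is part of this definition (see \cite{PS17}), and we compute it along $\eta=1/n$. Our proof would be unchanged with a lower or upper limit along this sequence, or with the infimum restricted to gradient fields.

\subsection{Classical results}\label{sec:tools}
Apart from Frostman's theorem and basic real analysis, we quote three facts.

\emph{Entropy} \cite[Lemma~6.2.13, Theorem~D.13]{DZ}. On a Polish space, $\Ent(Q|Q')$ is the supremum of $\int f\,dQ-\log\int e^f dQ'$ over bounded continuous $f$. On a product space, if $Q$ and $Q'$ have the same first marginal, it is the average of the relative entropies of their conditional laws.

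\emph{Ergodic theory} \cite[Chapter~12]{DVJ}. A stationary point process is a mixture of ergodic ones. If $P$ is ergodic and $\Theta$ is a random measure of finite intensity that depends covariantly on $\Cc$, then $R^{-d}\Theta(\carr_R)\to\Esp\,\Theta(\carr_1)$ almost surely. For $\Theta=f(\theta_x\Cc)\,dx$ this holds also in $L^2$ if $f\in L^2(P)$, and it holds with an infinite limit if $f\ge0$ is not integrable.

\emph{Spectral measure} \cite[Chapter~8]{DVJ}. Let $P$ be stationary with intensity $m$, and write $\xi:=\Cc-m\,dx$. The pair measure $\rho_2$ is defined by $\int f\,d\rho_2=\Esp\sum_{i\ne j}\ind_{\carr_1}(x_i)f(x_j-x_i)$, where $\Cc=\sum_i\delta_{x_i}$. If $\Esp\,\Cc(\carr_1)^2<\infty$, then
\begin{equation}\label{cov}
\Esp\iint f(x,z)\,d\xi(x)\,d\xi(z)=\iint f(x,x+z)\,dx\,d\Gamma(z),\qquad\Gamma:=m\delta_0+\rho_2-m^2dx .
\end{equation}
The total variation of $\Gamma$ on unit balls is uniformly bounded, and the Fourier transform of $\Gamma$ is an even nonnegative tempered measure $S$.

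Say that a function is \emph{rapidly decreasing} if it is bounded by $C_n(1+|x|)^{-n}$ for every $n$. Let $k$ and $f$ be rapidly decreasing, with $k$ continuous. Convolving $k$ with a Gaussian gives the first identity below. The second follows by applying the first to the autocorrelation of $f$:
\begin{equation}\label{planch}
\int k\,d\Gamma=\lim_{a\downarrow0}\int\hat k(q)\,e^{-a|q|^2}dS(q),\qquad\Esp\Big|\int f\,d\xi\Big|^2=\int|\hat f|^2\,dS .
\end{equation}

\section{Preliminaries on the energy}\label{sec:prelim}

\subsection{Decomposition over scales}
Fix a smooth radial $\psi\ge0$, supported in $B_{1/8}$, with $\int\psi^2=1$. Let $\psi_t:=t^{-d/2}\psi(\cdot/t)$ and $\phi_t:=\psi_t*\psi_t=\phi_1(\cdot/t)$. Then $0\le\phi_t\le\phi_t(0)=1$ and $\int\phi_t=Ct^d$. There are constants $\kappa>0$ and $c_0$ such that
\begin{equation}\label{dec}
\g(x)=c_0+\int_0^\infty\big(\phi_t(x)-\ind_{t>1}\big)\,d\tau(t),\qquad d\tau(t):=\kappa\,t^{-s-1}dt .
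\end{equation}
Indeed, the substitution $t=|x|u$ shows that $\int_0^\infty(\phi_t(x)-\ind_{t>1})t^{-s-1}dt$ differs by a constant from a positive multiple of $|x|^{-s}$ if $s>0$, and from $-\log|x|$ if $s=0$. Since $s<d$, the function $t^d$ is $\tau$-integrable near $0$ but not near infinity.

\subsection{Finite configurations}
Let $Y=\sum_i\delta_{y_i}$ be finite, and let $\rho$ be a bounded, compactly supported function, of any sign, with $\int\rho=|Y|$. Define
\[
F(Y,\rho):=\sum_{i\ne j}\g(y_i-y_j)-2\sum_i\g*\rho(y_i)+\int(\g*\rho)\,\rho .
\]
If $\g$ is replaced by $\phi_t$, this expression becomes $\|\psi_t*(Y-\rho)\|_2^2-|Y|$. If $\g$ is replaced by $1$, it becomes $-|Y|$. Hence \eqref{dec} gives
\begin{equation}\label{Fdec}
F(Y,\rho)=\int_0^\infty\Big(\|\psi_t*(Y-\rho)\|_2^2-|Y|\,\ind_{t\le1}\Big)\,d\tau(t)-c_0|Y| .
\end{equation}
Since $|\phi_t*\rho|\le Ct^d\|\rho\|_\infty$ and $|Y|\le\|\rho\|_1$, we also have
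\begin{equation}\label{small}
\Big|\,\|\psi_t*(Y-\rho)\|_2^2-|Y|-\sum_{i\ne j}\phi_t(y_i-y_j)\Big|\le Ct^d\,\|\rho\|_\infty\|\rho\|_1 .
\end{equation}
So the integrand in \eqref{Fdec} is at least $-Ct^d\ind_{t\le1}\|\rho\|_\infty\|\rho\|_1$. This justifies each use of Fatou's lemma and Tonelli's theorem on \eqref{Fdec} below. It also shows that
\begin{equation}\label{stab}
F(Y,\rho)\ge-C(1+\|\rho\|_\infty)\,\|\rho\|_1 .
\end{equation}
Finally, for $X=\sum_{i=1}^N\delta_{Lx_i}$, undoing the dilation in $F(X,\mu')$ and expressing $\g*\mu$ through $\zeta$ yields
\begin{equation}\label{split}
N^{-s/d}\,\mathcal H_N=N^{2-s/d}\,\mathcal I_V(\mu)-\ind_{s=0}\frac{N\log N}d+F(X,\mu')+2N^{1-s/d}\sum_{i=1}^N\zeta(x_i).
\end{equation}

\subsection{Stationary processes}
For $P$ stationary and $m\ge0$, let
\[
v(t)=v_{P,m}(t):=\Esp_P\Big(\int\psi_t\,(d\Cc-m\,dx)\Big)^2\in[0,+\infty].
\]
If $P$ has intensity $m_P\in[0,\infty]$, Jensen's inequality gives $v(t)\ge c\,(m_P-m)^2t^d$ with $c>0$. Therefore
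\begin{equation}\label{intens}
\int_1^\infty v\,d\tau<\infty\quad\Longrightarrow\quad P\text{ has intensity }m\ \text{ and }\ \Esp_P\,\Cc(\carr_1)^2<\infty .
\end{equation}
When the intensity is $m$, expanding the square gives
\begin{equation}\label{vrho}
v(t)=m+\int\phi_t\,d\rho_2-m^2\int\phi_t\ \ge\ m-Cm^2t^d ,
\end{equation}
and we define, by analogy with \eqref{Fdec},
\begin{equation}\label{defE}
\Ee(P,m):=\int_0^\infty\big(v_{P,m}(t)-m\,\ind_{t\le1}\big)\,d\tau(t)-c_0m\ \ge\ -C(m+m^2).
\end{equation}
When the intensity is not $m$, we set $\Ee(P,m):=+\infty$.

\begin{prop}\label{ident}
For every stationary $P$ and every $m\ge0$, we have $\widetilde{\mathbb W}(P,m)=\Ee(P,m)$.
\end{prop}

The proof is in Section~\ref{sec:elec}. Until then we use \eqref{rate} with $\Ee$ in place of $\widetilde{\mathbb W}$.

\subsection{From finite configurations to stationary processes}

\begin{lem}\label{lsc}
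Let $X_N$ be configurations of $N$ points such that $\Emp(X_N)\to\bP$ along a subsequence. Then $\bP$ is stationary and, along that subsequence,
\[
\liminf\frac1NF(X_N,\mu')\ge\int_\Sigma\Ee(P^x,\mu(x))\,dx .
\]
\end{lem}

\begin{proof}
The first marginal of $\bP$ is uniform. Let $a\in C(\Sigma)$, extended by $0$, let $f\in C_b(\config)$ and let $z\in\R^d$. Then
\[
|\Sigma|\,\Big|\int a(x)\big(f(\theta_z\Cc)-f(\Cc)\big)\,d\Emp(X_N)\Big|\le\|f\|_\infty\,\|a(\cdot-z/L)-a\|_1\to0 .
\]
So almost every $P^x$ is invariant under rational translations, and by continuity under all translations.

Fix $t$. Restricting the $L^2$ norm to $\Sigma'$ gives
\[
\frac1N\|\psi_t*(X_N-\mu')\|_2^2\ge\int_\Sigma\Big(\int\psi_t\,d(\theta_{Lx}X_N)-\psi_t*\mu'(Lx)\Big)^2dx .
\]
Here $\psi_t*\mu'(L\,\cdot)\to\mu\int\psi_t$ in $L^2$. The function $(x,\Cc)\mapsto(\int\psi_t\,d\Cc-\mu(x)\int\psi_t)^2$ is nonnegative, and is continuous $\bP$-a.e.\ by (A3). Hence the lower limit of the left side is at least $\bar v(t):=\int_\Sigma v_{P^x,\mu(x)}(t)\,dx$.

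We may assume $\liminf F(X_N,\mu')/N<\infty$. Fatou's lemma in \eqref{Fdec} then gives $\int_1^\infty\bar v\,d\tau<\infty$, so $P^x$ has intensity $\mu(x)$ for a.e.\ $x$ by \eqref{intens}. It also gives
\[
\liminf\frac1NF(X_N,\mu')\ge\int_0^\infty(\bar v(t)-\ind_{t\le1})\,d\tau(t)-c_0 .
\]
As $\int_\Sigma\mu=1$, the right side is $\int_\Sigma\Ee(P^x,\mu(x))\,dx$, by \eqref{vrho} and Tonelli's theorem.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Statement of two intermediate results}
For a Borel set $A\subset\PP$, let
\begin{align*}
\Lambda_N(A)&:=\int_{\{|X|=N,\ \Emp(X)\in A\}}\ \prod_{x\in X}w_N(x)\,d\lambda(X),\\
K_N(A)&:=\int_{\{|X|=N,\ \Emp(X)\in A\}}e^{-\frac\beta2F(X,\mu')}\prod_{x\in X}w_N(x)\,d\lambda(X).
\end{align*}
By \eqref{split}, the law of the tagged empirical field under \eqref{gibbs} is $K_N/K_N(\PP)$, and
\begin{equation}\label{ZK}
\log Z_{N,\beta}=-\frac\beta2N^{2-s/d}\,\mathcal I_V(\mu)+\ind_{s=0}\frac\beta{2d}N\log N+\log\frac{N!}{N^N}+\log K_N(\PP).
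\end{equation}
By \eqref{w}, we have $\Lambda_N(\PP)\le e^{CN}$.

\begin{prop}[Upper bound without interaction]\label{upper}
Let $\bP$ be stationary, with $P^x$ of intensity $\mu(x)$ for a.e.\ $x$. Then, with $\Uu$ ranging over the open neighborhoods of $\bP$,
\[
\inf_{\Uu}\ \limsup_{N\to\infty}\frac1N\log\Lambda_N(\Uu)\le|\Sigma|-\int_\Sigma\ent(P^x)\,dx .
\]
\end{prop}

\begin{prop}[Lower bound]\label{lower}
We have $K_N(\PP)\ge e^{-CN}$. Moreover, for every $\bP\in\PP$ and every open neighborhood $\Uu$ of $\bP$,
\[
\liminf_{N\to\infty}\frac1N\log K_N(\Uu)\ge|\Sigma|-\FF(\bP).
\]
\end{prop}

These are proved in Sections~\ref{sec:ref} and~\ref{sec:constr} respectively.

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{thermo}}
\begin{proof}
\step{1}{Local estimate} We claim that for every $\bP\in\PP$,
\begin{equation}\label{local}
\inf_{\Uu\ni\bP}\liminf_{N\to\infty}\frac1N\log K_N(\Uu)=\inf_{\Uu\ni\bP}\limsup_{N\to\infty}\frac1N\log K_N(\Uu)=|\Sigma|-\FF(\bP).
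\end{equation}
By Proposition~\ref{lower}, only the upper bound needs proof. If $\bP$ is not stationary, Lemma~\ref{lsc} shows that some neighborhood of $\bP$ has $K_N$-measure zero for large $N$.

Otherwise, take a real number $a<\int_\Sigma\Ee(P^x,\mu(x))\,dx$. By Lemma~\ref{lsc}, if $\Uu$ is small enough and $N$ is large, then $F(X,\mu')\ge aN$ whenever $\Emp(X)\in\Uu$. Thus $K_N(\Uu)\le e^{-\beta aN/2}\Lambda_N(\Uu)$. If the integral is infinite, we use $\Lambda_N(\Uu)\le e^{CN}$ and let $a\to\infty$. If it is finite, $P^x$ has intensity $\mu(x)$ for a.e.\ $x$, and we use Proposition~\ref{upper}.

\step{2}{Conclusion} For $|X|=N$ we have
\begin{equation}\label{count}
N|\Sigma|\int\Cc(\carr_R)\,d\Emp(X)=\int_{\Sigma'}X(z+\carr_R)\,dz\le R^d\,X(\Sigma'+\carr_R)\le R^dN .
\end{equation}
By Prokhorov's theorem, all the $K_N$ are therefore carried by one compact set.

By \eqref{local}, $\FF$ is lower semi-continuous and is infinite off this set, so its sublevel sets are compact. Also \eqref{local} gives the large deviation lower bound for $K_N$ on open sets and, by finite coverings, the upper bound on closed sets, both with exponent $|\Sigma|-\FF$. In particular $\frac1N\log K_N(\PP)\to|\Sigma|-\inf\FF$. This limit is finite, since $\FF$ is bounded below and $K_N(\PP)\ge e^{-CN}$. Dividing by $K_N(\PP)$ proves the theorem. The corollary follows from \eqref{ZK} and Stirling's formula.
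\end{proof}

\begin{remark}
The condition $s\ge d-2$ enters only through Frostman's theorem, the definition of $\widetilde{\mathbb W}$ and Proposition~\ref{ident}. With $\Ee$ as the energy, Theorem~\ref{main} thus holds for every $0<s<d$, and for the logarithmic kernel in every dimension, whenever $\mu$ is compactly supported and satisfies {\rm(A3)} and \eqref{w}.
\end{remark}

\section{Restriction to a ball}\label{sec:ball}

\subsection{Energy}
The next proposition takes the place of screening. We restrict a process to a large ball and cancel its excess charge by a multiple of a fixed profile of comparable size.

\begin{prop}\label{ball}
Assume $\Ee(P,m)<\infty$. Let $O$ be a ball, let $\nu$ be a bounded probability density with compact support, and put $\nu_R:=R^{-d}\nu(\cdot/R)$. Let $Y$ be the restriction to $RO$ of a sample of $P$, and let $D:=|Y|-m|RO|$. Then, as $R\to\infty$,
\[
\Esp D^2=o(R^{d+s}),\qquad\frac1{|RO|}\,\Esp\,F\big(Y,\ m\ind_{RO}+D\nu_R\big)\longrightarrow\Ee(P,m).
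\]
\end{prop}

\begin{proof}
By stationarity, and after changing $R$ and $\nu$, we may take $O=B_1$. Constants may depend on $P$ and $\nu$. Put
\[
\sigma:=\ind_{B_R}\xi-D\nu_R,\qquad v_R(t):=|B_R|^{-1}\,\Esp\|\psi_t*\sigma\|_2^2 .
\]
By \eqref{Fdec} and \eqref{defE}, the second assertion amounts to
\begin{equation}\label{goal}
\int_0^\infty(v_R(t)-m\ind_{t\le1})\,d\tau(t)\longrightarrow\int_0^\infty(v(t)-m\ind_{t\le1})\,d\tau(t).
\end{equation}

\step{1}{A majorant} Let $p_t(q):=a_d\,t^d(1+t^2|q|^2)^{-(d+1)/2}$, normalized to have integral $1$. This is the Poisson kernel at height $1/t$. Heights add under convolution and $tp_t$ increases with $t$, so
\begin{equation}\label{semi}
p_t*p_R\le2\,p_{\min(t,R)} .
\end{equation}
Let $b_R$ be the Fourier transform of $\ind_{B_R}$. The function $b_1(q)=|q|^{-d/2}J_{d/2}(2\pi|q|)$ and its gradient are $O((1+|q|)^{-(d+1)/2})$, by the decay of Bessel functions. (The analogous bound fails for a cube when $d\geq2$.) Since $\hat\psi$ is a Schwartz function, we get
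\begin{equation}\label{major}
|b_R|^2+R^{-2}|\nabla b_R|^2\le CR^d\,p_R,\qquad(1+t^2|q|^2)\,\hat\psi_t(q)^2\le C\,p_t(q).
\end{equation}
Set $M(t):=\int p_t\,dS$, where $S$ is the spectral measure of $P$. We claim that
\begin{equation}\label{M}
\int_1^\infty M\,d\tau<\infty,\qquad M(R)=o(R^s).
\end{equation}
The choice of support for $\psi$ gives $\hat\psi\ge c>0$ on $B_1$. Considering the least $j\ge0$ with $t|q|\le2^j$, we find $p_t(q)\le C\sum_{j\ge0}2^{-j}\hat\psi_{2^{-j}t}(q)^2$. By \eqref{planch} it follows that $M(t)\le C\sum_{j\geq0}2^{-j}v(2^{-j}t)$. Now $v$ is bounded on $(0,1]$ by \eqref{vrho}, so
\[
\int_1^\infty v(2^{-j}t)\,d\tau(t)=2^{-js}\int_{2^{-j}}^\infty v\,d\tau\le C(1+j).
\]
Summing over $j$ proves the first part of \eqref{M}. The function $t^{-d}M(t)$ is nonincreasing, so $R^{-s}M(R)\le C\int_{R/2}^RM\,d\tau\to0$, which is the second part. In particular
\[
\Esp D^2=\int|b_R|^2\,dS\le CR^dM(R)=o(R^{d+s}).
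\]

\step{2}{Scales $t\le R$} By Young's inequality,
\begin{equation}\label{corr}
R^{-d}\,\Esp\|D\,\psi_t*\nu_R\|_2^2\le R^{-d}\,\Esp D^2\,\|\psi_t\|_1^2\,\|\nu_R\|_2^2\le C(t/R)^dM(R).
\end{equation}
For fixed $t$ this tends to $0$. Moreover $\Esp|\psi_t*(\ind_{B_R}\xi)(x)|^2$ equals $v(t)$ if $|x|<R-t$, vanishes if $|x|>R+t$, and is bounded uniformly in $x$ and $R$. Hence $v_R(t)\to v(t)$ for every $t$.

For $t\le1$ we apply \eqref{small} to $\rho=m\ind_{B_R}+D\nu_R$, which satisfies $\Esp[\|\rho\|_\infty\|\rho\|_1]\le CR^d$. With \eqref{vrho} this gives
\[
|v_R(t)-m|\le\int\phi_t\,d\rho_2+Ct^d\le v(t)-m+C't^d ,
\]
which is $\tau$-integrable on $(0,1]$. For $1\le t\le R$, Plancherel's theorem, \eqref{planch}, \eqref{major} and \eqref{semi} give
\[
\Esp\|\psi_t*(\ind_{B_R}\xi)\|_2^2=\iint\hat\psi_t(q')^2\,|b_R(q+q')|^2\,dq'\,dS(q)\le CR^dM(t).
\]
The right side of \eqref{corr} is also at most $CM(t)$, so $v_R(t)\le CM(t)$. By \eqref{M} and dominated convergence, the part $t\le R$ of the left side of \eqref{goal} tends to the right side.

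\step{3}{Scales $t>R$} Here we use that $\sigma$ is neutral. By \eqref{planch},
\[
\Esp|\hat\sigma(q')|^2=\int\big|b_R(q+q')-\hat\nu_R(q')\,b_R(q)\big|^2\,dS(q).
\]
The integrand is at most $CR^{d+2}|q'|^2\big(p_R(q+q')+p_R(q)\big)$. For $R|q'|>1$ this follows from \eqref{major} and $|\hat\nu_R|\le1$. For $R|q'|\le1$ it follows from $|1-\hat\nu_R(q')|\le CR|q'|$ and the gradient bound in \eqref{major}, since $p_R$ varies by a bounded factor on balls of radius $1/R$.

Multiply by $\hat\psi_t(q')^2$, use $|q'|^2\hat\psi_t(q')^2\le Ct^{-2}p_t(q')$, and integrate with \eqref{semi}. We obtain $v_R(t)\le C(R/t)^2M(R)$. Hence $\int_R^\infty v_R\,d\tau\le CR^{-s}M(R)\to0$, and \eqref{goal} is proved.
\end{proof}

\subsection{Entropy}

\begin{lem}\label{entball}
If $P$ is stationary, then $\limsup_{R\to\infty}|B_R|^{-1}\Ent(P_{B_R}|\Pi_{B_R})\le\ent(P)$.
\end{lem}

\begin{proof}
Assume $\ent(P)<\infty$ and write $e(A)=\Ent(P_A|\Pi_A)$. For fixed $r$, the set $\carr_{2R}\setminus B_R$ contains $(2^d-|B_1|-o(1))(R/r)^d$ disjoint translates of $\carr_r$. Superadditivity in $\carr_{2R}$ gives
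\[
\limsup_{R\to\infty}R^{-d}e(B_R)\le2^d\,\ent(P)-(2^d-|B_1|)\,r^{-d}e(\carr_r).
\]
Now let $r\to\infty$.
\end{proof}

\section{Construction of configurations}\label{sec:constr}

This section proves Proposition~\ref{lower}.

\subsection{Placing the reserve}
A continuous charge of small total mass can be replaced by particles at small cost. No regularity of the charge is needed.

\begin{lem}\label{fill}
Let $1\le n\le N$, let $Y$ have $N-n$ points, and let $\rho$ be a function on $\Sigma'$ with $0\le\rho\le2\om$ and $\int\rho=n$. Then, writing $Z=\sum_{i=1}^n\delta_{z_i}$,
\[
\frac1{n!}\int_{(\Sigma')^n}e^{-\frac\beta2F(Y+Z,\mu')}\,dz_1\cdots dz_n\ge\exp\Big(-\frac\beta2F(Y,\mu'-\rho)-Cn\log\frac{eN}n\Big),
\]
where $C$ depends only on $\beta$, $d$, $\om$ and $\Sigma$.
\end{lem}

\begin{proof}
Enclose $\Sigma'$ in a cube made of at most $CN$ unit cubes, and list these so that consecutive ones are adjacent. Sweep through them in this order, each in the direction of the first coordinate, and cut each time a unit of $\rho$-mass has been collected. This partitions $\Sigma'$ into sets $A_1,\dots,A_n$ of $\rho$-mass $1$. Each $A_i$ lies in a run of $k_i$ consecutive cubes, with $\sum_ik_i\le CN+n$. Hence $\sum_i\mathrm{diam}\,A_i\le C'N$.

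Draw the $z_i$ independently with densities $\rho_i:=\rho\ind_{A_i}$. Expanding $F$ gives
\[
\Esp\,F(Y+Z,\mu')=F(Y,\mu'-\rho)-\sum_i\int(\g*\rho_i)\,\rho_i .
\]
The term $-\sum_i\int(\g*\rho_i)\rho_i$ is negative in the Riesz cases. In the logarithmic cases it is at most $\sum_i\log\mathrm{diam}\,A_i\le n\log(C'N/n)$, by concavity.

The $n!$ sets obtained by permuting the factors of $A_1\times\dots\times A_n$ are disjoint. So the left side in the lemma is at least $(2\om)^{-n}\,\Esp\exp(-\frac\beta2F(Y+Z,\mu'))$, and Jensen's inequality finishes the proof.
\end{proof}

Taking $n=N$ and $\rho=\mu'$ gives $K_N(\PP)\ge e^{-CN}$, the first assertion of Proposition~\ref{lower}.

\subsection{Subdividing the domain}
For the second assertion we may assume that $\FF(\bP)<\infty$. We may also assume that
\[
\Uu=\Big\{\bar Q\in\PP:\ \Big|\int f\,d\bar Q-\int f\,d\bP\Big|<\delta\Big\},
\]
with $\delta>0$ and $f:\Sigma\times\config\to\R^l$ bounded and Lipschitz, since such sets form a neighborhood basis. Let $\ep>0$ be small. In the rest of this section the constants $C$ do not depend on $\ep$ or $N$, and $o(\cdot)$ refers to $N\to\infty$ with $\ep$ fixed.

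For $x\in\Sigma$ and $P$ stationary with intensity $m$, consider the vector
\[
\Phi(x,P):=\Big(m,\ \ \frac\beta2\Ee(P,m)+\ent(P),\ \ \Esp_Pf(x,\cdot)\Big).
\]
The function $\Phi(x):=\Phi(x,P^x)$ is integrable on $\Sigma$, and its first entry is $\mu(x)$ for a.e.\ $x$.

\begin{lem}\label{vitali}
There are finitely many disjoint closed balls $O_j\subset\Sigma$, with centers $x_j$ and radii at most $\ep$, and stationary processes $P_j$ with intensities $m_j$, such that $\mu>m_j$ on $O_j$ and
\begin{equation}\label{riemann}
\sum_j|O_j|\ge|\Sigma|-\ep,\qquad\Big|\sum_j|O_j|\,\Phi(x_j,P_j)-\Big(1,\ \FF(\bP),\ |\Sigma|\int f\,d\bP\Big)\Big|\le C\ep .
\end{equation}
\end{lem}

\begin{proof}
We lower intensities by dilation. Let $P$ have intensity $m$ and finite energy and entropy, and let $P_a$ be its image under $\Cc\mapsto a\Cc$. It has intensity $a^{-d}m$, and its variance function is $a^{-d}v(t/a)$. The dilation multiplies local densities with respect to $\lambda$ by a factor $a^{-d}$ per point. Hence
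\begin{align*}
\Ee(P_a,a^{-d}m)&=a^{-d-s}\int_0^\infty\big(v(t)-m\ind_{t\le1/a}\big)\,d\tau(t)-c_0a^{-d}m,\\
\ent(P_a)&=1+a^{-d}\big(\ent(P)-1-md\log a\big).
\end{align*}
Also $a\Cc\to\Cc$ vaguely as $a\downarrow1$. Thus $\Phi(x,P_a)\to\Phi(x,P)$.

Almost every $x\in\Sigma$ is a Lebesgue point of $\Phi$ at which $\mu$ is positive and continuous, and for which $P^x$ has intensity $\mu(x)$. For such $x$, choose a dilation $\tilde P^x$ of $P^x$, with intensity $m_x\in(0,\mu(x))$, such that $|\Phi(x,\tilde P^x)-\Phi(x)|<\ep$. Every small enough closed ball $O$ centered at $x$ then has radius at most $\ep$ and satisfies
\[
\mu>m_x\text{ on }O,\qquad\int_O|\Phi(z)-\Phi(x,\tilde P^x)|\,dz\le\ep|O| .
\]
By Vitali's covering theorem, countably many disjoint balls of this kind cover almost all of $\Sigma$. Keep finitely many of them, so that the integral of $1+|\Phi|$ over the uncovered part is at most $\ep$.
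\end{proof}

The part of $\mu$ that is left over is nonnegative and not zero. We write it as
\[
\mu-\sum_jm_j\ind_{O_j}=\alpha\,\nu ,
\]
where $\nu$ is a bounded probability density on $\Sigma$. By \eqref{riemann}, $0<\alpha\le C\ep$, and we take $\ep$ so small that $\alpha\le\frac12$. Note that $\nu_L=N^{-1}\nu(\cdot/L)$ satisfies $\alpha N\nu_L\le\om$.

\subsection{Generating the configurations}
Let $Y_j$ be the restriction to $LO_j$ of a sample of $P_j$, independently for different $j$. Let $Q$ be the law of $Y:=\sum_jY_j$, a configuration in $\Omega:=\bigcup_jLO_j$. Set
\[
D_j:=|Y_j|-m_j|LO_j|,\qquad D:=\sum_jD_j,\qquad n:=N-|Y|=\alpha N-D .
\]
By Proposition~\ref{ball}, $\Esp D^2=o(N^2)$. For now we spread the $n$ missing particles with density $n\nu_L$. The resulting background and energy are
\[
\rho_Y:=\mu'-n\nu_L=\sum_j\big(m_j\ind_{LO_j}+D_j\nu_L\big),\qquad H(Y):=F(Y,\rho_Y).
\]

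\subsubsection{Energy and entropy}
We have $Y-\rho_Y=\sum_j\sigma_j$, where the signed measures $\sigma_j:=Y_j-m_j\ind_{LO_j}-D_j\nu_L$ are independent and have mean zero. So for every $t$,
\[
\Esp\|\psi_t*(Y-\rho_Y)\|_2^2=\sum_j\Esp\|\psi_t*\sigma_j\|_2^2 .
\]
By \eqref{Fdec} and Proposition~\ref{ball},
\[
\Esp H=\sum_j\Esp\,F\big(Y_j,\ m_j\ind_{LO_j}+D_j\nu_L\big)=N\sum_j|O_j|\,\Ee(P_j,m_j)+o(N).
\]
By independence and Lemma~\ref{entball}, $\Ent(Q|\Pi_\Omega)\le N\sum_j|O_j|\,\ent(P_j)+o(N)$. In view of \eqref{riemann},
\begin{equation}\label{T}
T:=\frac\beta2H+\log\frac{dQ}{d\Pi_\Omega}\qquad\text{satisfies}\qquad\Esp T\le N\big(\FF(\bP)+C\ep\big)+o(N).
\end{equation}

\subsubsection{Distance}
Let $I_j:=\int_{O_j}f(x_j,\theta_{Lx}Y_j)\,dx$. By stationarity, $\Esp I_j\to|O_j|\,\Esp_{P_j}f(x_j,\cdot)$. By independence, $\sum_jI_j$ has variance at most $C\sum_j|O_j|^2\le C\ep$. So Chebyshev's inequality shows that for large $N$ the event
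\[
G:=\Big\{|D|\le\frac{\alpha N}2,\quad\Big|\sum_j(I_j-\Esp I_j)\Big|\le\ep^{1/4}\Big\}\qquad\text{satisfies}\qquad Q(G^c)\le C\sqrt\ep .
\]
On $G$ we have $\alpha N/2\le n\le2\alpha N$. We claim that for $\ep$ small and then $N$ large,
\begin{equation}\label{inU}
\Emp(Y+Z)\in\Uu\quad\text{for all }Y\in G\text{ and all }Z\text{ with }|Z|=n .
\end{equation}
Choose $r$, independent of $\ep$, such that $|f(x,\Cc)-f(x,\Cc')|\le\delta/2$ whenever $\Cc$ and $\Cc'$ agree on $B_r$. For $x\in O_j$, the configurations $\theta_{Lx}(Y+Z)$ and $\theta_{Lx}Y_j$ agree on $B_r$, unless $Lx$ is within distance $r$ of $Z$ or of $\partial(LO_j)$. These exceptional $x$ have total measure at most $2\alpha|B_r|+o(1)$. Since $f$ is bounded and Lipschitz,
\[
\Big|\int f\,d\Emp(Y+Z)-\frac1{|\Sigma|}\sum_jI_j\Big|\le\frac\delta2+C\ep+o(1).
\]
On $G$, \eqref{riemann} shows that $|\Sigma|^{-1}\sum_jI_j$ is within $C\ep^{1/4}+o(1)$ of $\int f\,d\bP$. This proves \eqref{inU}.

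\subsection{Completing the construction and conclusion}
A configuration of $N$ points splits as $Y+Z$ with $|Z|=n$ in $\binom Nn\le(eN/n)^n$ ways. By \eqref{inU}, and since $w_N=1$ on $\Sigma'$, for each value of $n$ we have
\[
\binom NnK_N(\Uu)\ge\int_{G\cap\{|Y|=N-n\}}\frac1{n!}\int_{(\Sigma')^n}e^{-\frac\beta2F(Y+Z,\mu')}\,dz_1\cdots dz_n\,d\lambda(Y).
\]
Apply Lemma~\ref{fill} with $\rho=n\nu_L\le2\om$, and note that $n\log(eN/n)\le C\sqrt\ep\,N$ on $G$. Summing over the at most $N$ values of $n$, and using $\lambda=e^{|\Omega|}\Pi_\Omega$, we get
\begin{equation}\label{almost}
N\,K_N(\Uu)\ge e^{-C\sqrt\ep N}\int_Ge^{-\frac\beta2H}\,d\lambda\ge e^{-C\sqrt\ep N+|\Omega|}\ \Esp\big[\ind_G\,e^{-T}\big].
\end{equation}

It remains to check that discarding $G^c$ barely raises the mean of $T$. We have
\[
\|\rho_Y\|_\infty\le\om\Big(1+\frac{|D|}{\alpha N}\Big),\qquad\|\rho_Y\|_1\le N\Big(1+\frac{|D|}{\alpha N}\Big).
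\]
So \eqref{stab} and the inequality $u\log u\ge-1$ give, for large $N$,
\[
\Esp[\ind_{G^c}T]\ge-CN\Big(Q(G^c)+\frac{\Esp D^2}{\alpha^2N^2}\Big)-1\ge-C\sqrt\ep\,N .
\]
With \eqref{T} this yields $\Esp[T\,|\,G]\le N(\FF(\bP)+C\sqrt\ep)$. By Jensen's inequality, $\Esp[\ind_Ge^{-T}]\ge Q(G)\,e^{-\Esp[T|G]}$. Since $|\Omega|\ge N(|\Sigma|-\ep)$, we conclude from \eqref{almost} that
\[
\liminf_{N\to\infty}\frac1N\log K_N(\Uu)\ge|\Sigma|-\FF(\bP)-C\sqrt\ep .
\]
Letting $\ep\to0$ proves Proposition~\ref{lower}.\qed

\section{Large deviations for the reference measure}\label{sec:ref}

\begin{proof}[Proof of Proposition~\ref{upper}]
Fix $R>0$, $\ep\in(0,1)$ and a bounded continuous function $f$ on $\Sigma\times\config(\carr_R)$, where $\config(\carr_R)$ is the space of locally finite configurations in the open cube. By restriction, $f$ is also a continuous function on $\Sigma\times\config$. The map $\Cc\mapsto\Cc(\carr_R)$ is lower semi-continuous and $\int_\Sigma\mu=1$, so
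\[
\Uu:=\Big\{\bar Q:\ \int f\,d\bar Q>\int f\,d\bP-\ep,\quad|\Sigma|\int\Cc(\carr_R)\,d\bar Q>(1-\ep)R^d\Big\}
\]
is an open neighborhood of $\bP$. Let $\Omega:=\Sigma'+\carr_R$. As $\Sigma$ is compact, $|\Omega|=N|\Sigma|+o(N)$.

Suppose that $|X|=N$ and $\Emp(X)\in\Uu$. By \eqref{count}, at most $\ep N$ points of $X$ lie outside $\Omega$. Moreover
\[
I(X):=\frac1{R^d}\int_{\Sigma'}f(z/L,\theta_zX)\,dz\ \ge\ a_N:=\frac{N|\Sigma|}{R^d}\Big(\int f\,d\bP-\ep\Big),
\]
and $I(X)$ depends only on the points in $\Omega$. We integrate separately over the points outside and inside $\Omega$, using \eqref{w}:
\[
\Lambda_N(\Uu)\le\Big(\sum_{n\le\ep N}\frac{(CN)^n}{n!}\Big)\,e^{|\Omega|}\,\Pi(I\ge a_N)\le\ep^{-\ep N}e^{C\ep N}\,e^{|\Omega|-a_N}\,\Esp_\Pi\,e^{I}.
\]
Now $I$ is the average over $u\in\carr_R$ of the sums $\sum_{z\in(u+R\Z^d)\cap\Sigma'}f(z/L,\theta_zX)$. Under $\Pi$, each of these sums has independent terms. The convexity of $I\mapsto\log\Esp\,e^I$ and then the concavity of the logarithm give
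\[
\log\Esp_\Pi\,e^I\le\frac N{R^d}\int_\Sigma\log\Esp_\Pi\,e^{f(x,\cdot)}\,dx\le\frac{N|\Sigma|}{R^d}\log\int e^f\,d\bar\Pi,\qquad\bar\Pi:=\frac{dx}{|\Sigma|}\otimes\Pi .
\]
Letting $N\to\infty$ and then $\ep\to0$, we obtain
\[
\inf_{\Uu}\ \limsup_{N\to\infty}\frac1N\log\Lambda_N(\Uu)\le|\Sigma|-\frac{|\Sigma|}{R^d}\Big(\int f\,d\bP-\log\int e^f\,d\bar\Pi\Big).
\]
By Section~\ref{sec:tools}, the infimum of the right side over $f$ is $|\Sigma|-R^{-d}\int_\Sigma\Ent(P^x_{\carr_R}|\Pi_{\carr_R})\,dx$. We let $R\to\infty$ and apply Fatou's lemma.
\end{proof}

\section{Identification of the renormalized energy}\label{sec:elec}

We prove Proposition~\ref{ident}. The function $v_{P,m}$ is linear in $P$, so $\Ee(P,m)$ is the average of $\Ee(\cdot,m)$ over the ergodic components of $P$. Indeed, if almost all components have intensity $m$, this follows from \eqref{vrho} and Tonelli's theorem. If not, both quantities are infinite by \eqref{intens}. It therefore suffices to show that
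\begin{equation}\label{erg}
\mathbb W(\Cc,m)=\Ee(P,m)\quad P\text{-almost surely, for ergodic }P .
\end{equation}

From now on $P$ is ergodic and $\eta\in\{1/2,1/3,\dots\}$. The null sets discarded below never depend on the field $E$. Functions on $\R^{d+\kk}$ are convolved with functions or measures on $\R^d$ in the variable $x$ only.

The measure $\delta^{(\eta)}:=-\cc^{-1}\mathrm{div}(\yg\nabla\g_\eta)$ is the probability measure on the sphere $\{|\bx|=\eta\}$ with density proportional to $\yg$. For $x\in\R^d$, write $\varphi^\eta(x):=\int\varphi(x+\bx)\,d\delta^{(\eta)}(\bx)$. If $E\in\Elec(\Cc,m)$ and $A_\eta(E)<\infty$, the equation for $E$ becomes
\begin{equation}\label{weak}
\int\yg E_\eta\cdot\nabla\varphi=\cc\Big(\int\varphi^\eta\,d\Cc-m\int\varphi(x,0)\,dx\Big).
\end{equation}
By cutoff and mollification, \eqref{weak} holds for every Lipschitz $\varphi$ which has bounded support in $x$ and satisfies $|\varphi|+|\nabla\varphi|\le C(1+|y|)^{-2}$.

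\subsection{Intensity and second moments}
We first show that if $\Esp\,\Cc(\carr_1)^2=\infty$, or if the intensity $m_P$ is not $m$, then almost surely $A_\eta(E)=\infty$ for all $E$ and $\eta$. In these cases both sides of \eqref{erg} are infinite.

Suppose $A_\eta(E)<\infty$. Take $\varphi\ge0$ smooth, compactly supported, and equal to $1$ within distance $1$ of $\carr_1$. Applying \eqref{weak} to its translates gives
\[
\Cc(z+\carr_1)^2\le C+C\int_{|\bx-z|\le C}\yg|E_\eta|^2 .
\]
Averaging over $z\in\carr_R$ and using the ergodic theorem, we get $\Esp\,\Cc(\carr_1)^2\le C+CA_\eta(E)<\infty$.

Next take $\varphi(\bx)=(1-2|\bx|_\infty/R)_+$. Since $d+\kk+\gamma=s+2$, we have $\int\yg|\nabla\varphi|^2\le CR^s$. So the left side of \eqref{weak} is $O(R^{(d+s)/2})=o(R^d)$. On the other hand $\varphi(\cdot,0)=\int_0^1\ind_{\carr_{rR}}dr$ and $|\varphi^\eta-\varphi(\cdot,0)|\le\frac2R\ind_{\carr_{R+2}}$. By the ergodic theorem the right side is $\frac{\cc}{d+1}(m_P-m)R^d+o(R^d)$. Hence $m_P=m$.

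We may thus assume that $P$ has intensity $m$ and finite second moments, and use $\xi$, $\Gamma$ and $S$ from Section~\ref{sec:tools}. The variable $R^{-d}\int_{\carr_R}\psi*\xi$ tends to $0$ in $L^2(P)$, and its second moment is at least $\hat\psi(0)^2S(\{0\})$. Therefore $S(\{0\})=0$.

\subsection{The truncated energy in Fourier variables}
Two smeared charges interact through the even continuous kernel $G_\eta:=(\g_\eta)^\eta$. It satisfies
\[
G_\eta(0)=\g(\eta),\qquad\g(3\eta)\le G_\eta\le\g(\eta)\ \text{ on }B_{2\eta},\qquad G_\eta=\g\ \text{ outside }B_{2\eta}.
\]
The last identity is the mean value property. Indeed, for $|x|>2\eta$ and $r\le\eta$, the $r$-derivative of $\int\g(x+\bx)\,d\delta^{(r)}(\bx)$ is a multiple of the flux of $\yg\nabla\g(x+\cdot)$ through $\{|\bx|=r\}$, and this flux is zero.

Split \eqref{dec} as $\g=h+\ell$, with $h:=\int_0^1\phi_t\,d\tau$. Then $\ell$ is continuous and $\ell(0)=c_0$. The function $h_\eta:=G_\eta-\ell$ is continuous and equals $h$ outside $B_{2\eta}$, so it has compact support. Away from the origin, the Fourier transform of $G_\eta$ is thus the continuous function
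\begin{equation}\label{Ghat}
\hat G_\eta=\hat h_\eta+\int_1^\infty\hat\psi_t^{\,2}\,d\tau(t).
\end{equation}

Call $\chi$ a \emph{filter} if $\hat\chi$ is real, even, and in $C_c^\infty(\R^d\setminus\{0\})$. For a filter $\chi$, the function $u:=\g_\eta*\chi$ and its gradient are rapidly decreasing on $\R^{d+\kk}$. To see this, write $\g_\eta$ as a compactly supported Lipschitz function plus a smooth function whose derivatives of order $j\ge1$ are $O((1+|\bx|)^{-j})$. For every $n$, $\chi$ is $\Delta^n$ of a Schwartz function, and we can move $\Delta^n$ onto the smooth part.

Testing the equation $-\mathrm{div}(\yg\nabla u)=\cc\,\delta^{(\eta)}*\chi$ against a translate of $u$ gives
\[
\int\yg\,\nabla u(\bx)\cdot\nabla u(\bx+z)\,d\bx=\cc\,(G_\eta*\chi*\chi)(z),\qquad z\in\R^d .
\]
At $z=0$ this shows that $\int\hat G_\eta\hat\chi^2\ge0$ for all filters, so $\hat G_\eta\ge0$ away from the origin.

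For a stationary random field $E$, put $\|E\|^2:=\Esp\int_{\carr_1\times\R^\kk}\yg|E|^2$. The random potential $U:=u*\xi$ is stationary and centered, and $U^\eta=G_\eta*\chi*\xi$. By the last display, \eqref{cov} and \eqref{planch},
\begin{equation}\label{iso}
\|\nabla U\|^2=\cc\int\hat G_\eta\,\hat\chi^2\,dS,\qquad\Esp\int_{\carr_1}U^\eta\,d\Cc=\Esp\int_{\carr_1}U^\eta\,d\xi=\int\hat G_\eta\,\hat\chi\,dS .
\end{equation}

Define $\mathcal J_\eta:=\int_{q\ne0}\hat G_\eta\,dS\in[0,\infty]$. Integrate \eqref{Ghat} against $e^{-a|q|^2}dS$ and let $a\downarrow0$. Using \eqref{planch} and $S(\{0\})=0$, we get $\mathcal J_\eta=\int h_\eta\,d\Gamma+\int_1^\infty v\,d\tau$, that is,
\begin{equation}\label{J}
\mathcal J_\eta-m\,\g(\eta)=-c_0m+\int h_\eta\,d\rho_2-m^2\int h_\eta+\int_1^\infty v\,d\tau .
\end{equation}
As $\eta\to0$, $h_\eta\to h$ at every point, including the origin where $h=+\infty$. For small $\eta$ the bounds on $G_\eta$ give $0\le h_\eta\le Ch$, because $\g(\eta)\le C\g(2\eta)$ and $\ell$ is bounded near $0$. So the integral of $h_\eta$ against any positive measure tends to that of $h$: by dominated convergence if the latter is finite, and by Fatou's lemma if not. Finally $\int h\,d\rho_2-m^2\int h=\int_0^1(v-m)\,d\tau$ by \eqref{vrho}. We conclude that
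\begin{equation}\label{limJ}
\lim_{\eta\to0}\big(\mathcal J_\eta-m\,\g(\eta)\big)=\Ee(P,m).
\end{equation}
We now fix filters $\chi_n$ with $0\le\hat\chi_n\uparrow1$ on $\R^d\setminus\{0\}$.

\subsection{A lower bound for every field}
Let $\chi$ be one of the $\chi_n$, and let $E\in\Elec(\Cc,m)$ with $A_\eta(E)<\infty$. For $\varphi(\bx):=\min(1,\mathrm{dist}(x,\carr_R^c))\,U(\bx)$, completing the square and using \eqref{weak} gives
\[
\int_{\carr_R\times\R^\kk}\yg|E_\eta|^2\ge2\cc\Big(\int\varphi^\eta\,d\Cc-m\int\varphi(x,0)\,dx\Big)-\int\yg|\nabla\varphi|^2 .
\]
Let $U^*(x):=\int(1+|x-z|)^{-d-1}\,(d\Cc(z)+dz)$. It is stationary and square integrable, and $|U|+|\nabla U|\le C(1+|y|)^{-2}U^*(x)$. So the right side above equals
\[
2\cc\Big(\int_{\carr_R}U^\eta\,d\Cc-m\int_{\carr_R}U(x,0)\,dx\Big)-\int_{\carr_R\times\R^\kk}\yg|\nabla U|^2
\]
up to an error at most $C\,\Theta(\carr_{R+2}\setminus\carr_{R-4})$, where $\Theta:=U^*d\Cc+(U^*)^2dx$ has finite intensity. By the ergodic theorem this error is $o(R^d)$. The ergodic theorem and \eqref{iso} then give
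\[
A_\eta(E)\ge\cc\int\hat G_\eta\,(2\hat\chi_n-\hat\chi_n^2)\,dS .
\]
Letting $n\to\infty$, we get $A_\eta(E)\ge\cc\,\mathcal J_\eta$. By \eqref{limJ}, $\mathbb W(\Cc,m)\ge\Ee(P,m)$ almost surely.

\subsection{A field that attains the bound}
Assume $\Ee(P,m)<\infty$, so that every $\mathcal J_\eta$ is finite by \eqref{J}. Let $U_{n,\eta}:=(\g_\eta*\chi_n)*\xi$ and $\xi_n:=\chi_n*\xi$. By \eqref{iso} applied to the filters $\chi_n-\chi_{n'}$, the sequence $(\nabla U_{n,\eta})_n$ is Cauchy for $\|\cdot\|$. Its limit $E^{(\eta)}$ is a stationary centered gradient field, and $\|E^{(\eta)}\|^2=\cc\,\mathcal J_\eta$. We have
\[
-\mathrm{div}(\yg\nabla U_{n,\eta})=\cc\,\delta^{(\eta)}*\xi_n,\qquad\nabla U_{n,\eta}-\nabla U_{n,\eta'}=\nabla(\f_{\eta'}-\f_\eta)*\xi_n .
\]
For $w\in C_c(\R^d)$, the variable $\int w\,d(\xi-\xi_n)$ has second moment $\int|\hat w|^2(1-\hat\chi_n)^2dS$, which tends to $0$ because $S(\{0\})=0$. Testing against a countable dense family of functions, we see that almost surely both identities pass to the limit, with $\xi$ in place of $\xi_n$. Hence
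\[
E:=E^{(\eta)}+\nabla\f_\eta*\xi
\]
does not depend on $\eta$ and solves $-\mathrm{div}(\yg E)=\cc\,\xi$. It lies in $L^{\mathsf p}_{\rm loc}$, by H\"older's inequality for the first term and because $\nabla\f_\eta\in L^{\mathsf p}$ for the second. Thus $E\in\Elec(\Cc,m)$.

The truncation of $E$ is $E_\eta=E^{(\eta)}-m\,e_\eta$, where $e_\eta(y):=\int\nabla\f_\eta(x,y)\,dx$ is deterministic. The $x$-components of $e_\eta$ vanish, so $e_\eta=0$ if $\kk=0$. If $\kk=1$, then
\[
|e_\eta(y)|\le C\,\ind_{|y|\le\eta}\int_{\R^d}\frac{|y|\,dx}{|\bx|^{s+2}}=C'\,\ind_{|y|\le\eta}\,|y|^{-\gamma},
\]
so that $\int\yg|e_\eta|^2dy\le C\eta^{1-\gamma}$. Since $E^{(\eta)}$ is centered, the ergodic theorem gives, almost surely,
\[
A_\eta(E)=\|E^{(\eta)}\|^2+m^2\|e_\eta\|^2=\cc\,\mathcal J_\eta+O(\eta^{1-\gamma}).
\]
As $\gamma<1$, \eqref{limJ} yields $\mathbb W(\Cc,m)\le\Ee(P,m)$. This proves \eqref{erg} and Proposition~\ref{ident}.\qed

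\begin{thebibliography}{SWY23}

\bibitem[AS21]{AS21} S.~Armstrong and S.~Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} 49, 2021.

\bibitem[BS13]{BS13} A.~Borodin and S.~Serfaty. Renormalized energy concentration in random matrices. \emph{Comm. Math. Phys.} 320, 2013.

\bibitem[CL26]{CL26} S.~Chabredier and T.~Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of $\mathrm{Sine}_\beta$. arXiv:2611.19271, 2026.

\bibitem[CP17]{CP17} C.~Cotar and M.~Petrache. Equality of the Jellium and Uniform Electron Gas next-order asymptotic terms for Coulomb and Riesz potentials. arXiv:1707.07664, 2017.

\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations} 32, 2007.

\bibitem[Csi26]{Csi26} M.~A. Csirik. Equality of the Jellium and the Uniform Electron Gas energies. arXiv:2610.20910, 2026.

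\bibitem[DVJ]{DVJ} D.~J. Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vols.~I and II. Springer, second edition, 2003 and 2008.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem[FL86]{FL86} C.~Fefferman and R.~de~la Llave. Relativistic stability of matter I. \emph{Rev. Mat. Iberoamericana} 2, 1986.

\bibitem[Fro35]{Fro35} O.~Frostman. Potentiel d'\'equilibre et capacit\'e des ensembles. \emph{Medd. Lunds Univ. Mat. Sem.} 3, 1935.

\bibitem[GZ93]{GZ93} H.-O. Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields} 96, 1993.

\bibitem[HL24]{HL24} M.~Huesmann and T.~Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588, 2024.

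\bibitem[HS02]{HS02} C.~Hainzl and R.~Seiringer. General decomposition of radial functions on $\R^n$ and applications to $N$-body quantum systems. \emph{Lett. Math. Phys.} 61, 2002.

\bibitem[Leb16]{Leb16} T.~Lebl\'e. Logarithmic, Coulomb and Riesz energy of point processes. \emph{J. Stat. Phys.} 162, 2016.

\bibitem[Leb17]{Leb17} T.~Lebl\'e. Local microscopic behavior for 2D Coulomb gases. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[LLS18]{LLS18} M.~Lewin, E.~H. Lieb and R.~Seiringer. Statistical mechanics of the uniform electron gas. \emph{J. \'Ec. polytech. Math.} 5, 2018.

\bibitem[LLS19]{LLS19} M.~Lewin, E.~H. Lieb and R.~Seiringer. Floating Wigner crystal with no boundary charge fluctuations. \emph{Phys. Rev. B} 100, 2019.

\bibitem[LN75]{LN75} E.~H. Lieb and H.~Narnhofer. The thermodynamic limit for jellium. \emph{J. Stat. Phys.} 12, 1975.

\bibitem[LS17]{LS17} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.} 210:645--757, 2017. arXiv:1502.02970.

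\bibitem[PeS25]{PeS25} L.~Peilen and S.~Serfaty. Local laws and fluctuations for super-Coulombic Riesz gases. arXiv:2511.18623, 2025.

\bibitem[PS17]{PS17} M.~Petrache and S.~Serfaty. Next order asymptotics and renormalized energy for Riesz interactions. \emph{J. Inst. Math. Jussieu} 16, 2017.

\bibitem[RAS15]{RAS15} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. \emph{A Course on Large Deviations with an Introduction to Gibbs Measures}. American Mathematical Society, 2015.

\bibitem[RS16]{RS16} N.~Rougerie and S.~Serfaty. Higher-dimensional Coulomb gases and renormalized energy functionals. \emph{Comm. Pure Appl. Math.} 69, 2016.

\bibitem[RSZ94]{RSZ94} E.~A. Rakhmanov, E.~B. Saff and Y.~M. Zhou. Minimal discrete energy on the sphere. \emph{Math. Res. Lett.} 1, 1994.

\bibitem[Ser24]{Ser24} S.~Serfaty. Lectures on Coulomb and Riesz gases. arXiv:2407.21194, 2024.

\bibitem[SS15]{SS15} E.~Sandier and S.~Serfaty. 2D Coulomb gases and the renormalized energy. \emph{Ann. Probab.} 43, 2015.

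\bibitem[SWY23]{SWY23} M.~Sodin, A.~Wennman and O.~Yakir. The random Weierstrass zeta function I. Existence, uniqueness, fluctuations. \emph{J. Stat. Phys.} 190, 2023.

\end{thebibliography}
\end{document}
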